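\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{qu}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bV}{\overline V}

\title{Concordance of Bing doubles and other satellite links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much of a knot $K$ can be recovered from the concordance class of its Bing double $B(K)$. We show that if $B(K)$ and $B(J)$ are concordant, then $K\#-J$ is algebraically slice and its Casson--Gordon obstructions vanish. This holds in fact for every satellite operator that takes the unknot to a slice link and whose axis is a $p$--th power in no pro--$p$ completion of the link group. We also show that iterated Bing doubling is injective on rational concordance classes of reversible knots.
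\end{abstract}

\maketitle

\section*{Introduction}

The Bing double $B(K)$ of a knot $K$ is a 2--component satellite of $K$. Doubling all components $n$ times produces the iterated Bing double $B_n(K)$. Concordant knots have concordant Bing doubles, and it is natural to ask for a converse. Harvey \cite{Har} and Teichner showed that the integral of the signature function of $K$ vanishes when $B(K)$ is slice. Cimasoni then proved that Bing doubling is injective on algebraic concordance groups, which gives the following.

\begin{thmintro}[Cimasoni \cite{Cim}]
If $B(K)$ and $B(J)$ are boundary concordant, then $K$ and $J$ are algebraically concordant.
\end{thmintro}

When $J$ is the unknot, the word `boundary' was removed by Cha, Livingston and Ruberman \cite{CLR}, and their result was extended to $B_n(K)$ by Cha and Kim \cite{CK}. The latter also showed that $2K\#2K^r$ is rationally slice if $B_n(K)$ is slice, where $K^r$ is the reverse of $K$; see also Van Cott \cite{VC}. Cochran, Harvey and Leidy \cite{CHL} showed that one of the first-order von Neumann signatures of such a knot vanishes. Links do not form a group under concordance, so these results on sliceness do not formally extend to pairs of knots. For pairs, Cha \cite{Cha} proved that the concordance class of $B_n(K)$ determines the signature function of $K$.

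Our main result strengthens Cimasoni's theorem in three ways. It applies to ordinary concordance, it reaches past algebraic concordance, and it holds for a large class of satellite operators. Let $P$ be a link in an unknotted solid torus with meridian $\eta$, and let $U$ be the unknot. Call $P$ \emph{primitive} if $P(U)$ is slice and, for every prime $p$, the curve $\eta$ is not a $p$--th power in the pro--$p$ completion of the group of $P(U)$. If $P(U)$ is a trivial link, this holds as soon as $\eta$ is not a proper power in the free group. Iterated Bing doubling is an example.

\begin{thmintro}
Let $P$ be primitive. If $P(K)$ and $P(J)$ are concordant, then $K\#-J$ is algebraically slice and passes the Casson--Gordon test at every prime power.
\end{thmintro}

The test, recalled in Section~\ref{sec:CG}, includes both the Casson--Gordon signatures and the twisted Alexander polynomials. Some condition on $\eta$ is necessary, because all untwisted Whitehead doubles are topologically slice \cite{FQ}.

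For Bing doubles of reversible knots we can go beyond obstructions and construct a concordance. Two links in $S^3$ are \emph{rationally concordant} if they are concordant in a rational homology cobordism from $S^3$ to itself.

\begin{thmintro}
Let $K$ and $J$ be reversible knots and let $n\ge1$. Then $B_n(K)$ and $B_n(J)$ are rationally concordant if and only if $K$ and $J$ are.
\end{thmintro}

This holds both smoothly and topologically. The statement one would most like is that $K$ and $J$ are concordant whenever the ordered links $B(K)$ and $B(J)$ are. We neither prove nor disprove it, even for $J=U$.

Section~\ref{sec:blocks} turns a concordance of satellites into a 4--manifold bounded by the zero surgeries on the companions, and studies its covers. Section~\ref{sec:CG} proves the main result, and Section~\ref{sec:rational} treats reversible knots. The use of towers of $p$--covers for Bing doubles comes from \cite{Cha,CLR,CK}. Splitting a metabolizer along coprime polynomials goes back to Levine \cite{Lev}, and to S-G Kim \cite{Kim} for Casson--Gordon invariants.

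Links are ordered and oriented, and $-J$ is the reversed mirror image of $J$. We work in the topological locally flat category unless stated otherwise.

\section{Satellite links and blocks, first properties}\label{sec:blocks}

Let $\eta$ be an unknotted curve in the complement of a link $R$. To \emph{tie} a knot $K$ along $\eta$ is to replace a tubular neighborhood of $\eta$ by the exterior of $K$, matching the meridian of each with the longitude of the other. Thus $P(K)$ is obtained by tying $K$ along the axis $\eta$ of $P(U)$. We count the identity of a group as a proper power.

\begin{prop}\label{prop:free}
If $P(U)$ is a trivial link and $\eta$ is not a proper power in its group, then $P$ is primitive.
\end{prop}

\begin{proof}
We may represent $\eta$ by a cyclically reduced word $w$, of length $n$. The subgroup $\langle w\rangle$ is the centralizer of $w$, so it is closed in the pro--$p$ topology. Hence some open subgroup $H\ni w$ of the pro--$p$ completion separates the cosets of the $n$ proper prefixes of $w$. In the corresponding covering graph, $w$ lifts to an embedded circle.

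Suppose that $w=u^p$ in the completion. Then $u\notin H$, since this circle is non-zero in homology mod $p$. As $u$ commutes with $w$, the lift of $w$ at the vertex $Hu$ is closed and homologous to the circle. It has length $n$, so it runs around the same circle from a different vertex. Thus $w$ equals a non-trivial cyclic permutation of itself, and is a proper power.
\end{proof}

For $B_n$, the axis is an iterated commutator of the $2^n$ meridians. The lowest non-constant term of its Magnus expansion has coefficients $\pm1$, so the proposition applies.

Write $M_K$ for the zero surgery on $K$, and fix a prime $p$. We consider compact oriented 4--manifolds $V$ each of whose boundary components $M_j$ is, up to orientation, a cyclic cover of $p$--power degree (possibly $1$) of the zero surgery on a knot. Such an $M_j$ has the $\F_p$--homology of $S^1\times S^2$. It carries a lifted meridian $\mu_j$ and a map $M_j\to S^1$ of degree one on $\mu_j$. Since Alexander polynomials take the value $\pm1$ at $1$,
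\begin{equation}\label{eq:acyclic}
H_*(M_j;\F_\ell(t))=0\quad\text{for every prime $\ell$}.
\end{equation}

Let $\bV$ be the union of $V$ and the mapping cylinders of the maps $M_j\to S^1$. We call $V$ a \emph{block} if $H_2(\bV;\F_p)=0$. By Mayer--Vietoris, this says that $H_2(\partial V;\F_p)\to H_2(V;\F_p)$ is onto. We call $V$ an \emph{integral block} if each $M_j$ is a zero surgery, $H_2(\bV;\Z)=0$ and $H_1(\bV;\Z)$ is torsion free. An integral block is a block for every prime. Set
\[
A(V)=H_1(V;\Z)/\text{torsion}=H_1(\bV;\Z)/\text{torsion}.
\]
By the \emph{class} of $M_j$ we mean the homology class of $\mu_j$.

Two links are \emph{$p$--concordant} if they are concordant in an $\F_p$--homology cobordism from $S^3$ to itself. The following construction is a variant of the infection cobordism of \cite[Section 2]{CHL}.

\begin{lemma}\label{lem:construct}
Let $R$ be a slice link with group $\pi$. Let $L_0$ and $L_1$ be obtained from $R$ by tying knots $K_i$, respectively $J_j$, along trivial links in $S^3\setminus R$. If $L_0$ and $L_1$ are $p$--concordant, then there is a connected block $V$ with
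\[
\partial V=\bigsqcup M_{K_i}\sqcup\bigsqcup -M_{J_j},
\]
together with homomorphisms $\iota_0,\iota_1\colon\pi\to\pi_1(\bV)$ that induce the same isomorphism on $H_1(\,\cdot\,;\F_p)$. They take the curves used for $L_0$, respectively $L_1$, to the meridians of the corresponding boundary components.

If $L_0$ and $L_1$ are concordant, then $V$ is integral and $\iota_0,\iota_1$ induce the same isomorphism on $H_1(\,\cdot\,;\Z)$.
\end{lemma}

\begin{proof}
Use coefficients in $\F_p$ or $\Z$ as appropriate. Let $W$ be a slice disc exterior for $R$, so that $\partial W$ is the zero surgery $M_R$ and $H_2(W)=0$. Surgery along the concordance gives a homology cobordism $C$ between the zero surgeries $M_{L_0}$ and $M_{L_1}$. For $\epsilon=0,1$, the manifolds $M_R$ and $M_{L_\epsilon}$ have in common the exterior $Y_\epsilon$ of the curves used for $L_\epsilon$. Set
\[
V=W\cup_{Y_0}C\cup_{Y_1}-W.
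\]
Each boundary component is the union of a solid torus and a knot exterior, and is the stated zero surgery.

Now $\bV=X_0\cup C\cup X_1$, where $X_\epsilon$ is a copy of $W$ with the mapping cylinders attached along these solid tori. Each solid torus includes into its mapping cylinder by a homotopy equivalence, so $X_\epsilon\simeq W$. The inclusion $M_{L_\epsilon}\subset X_\epsilon$ is an isomorphism on $H_1$. Mayer--Vietoris gives $H_2(\bV)=0$ and $H_1(X_\epsilon)\cong H_1(\bV)$. The maps $\iota_\epsilon$ are induced by the two copies of $W$, and $C$ matches up the meridians of the two copies of $R$.
\end{proof}

We use Stallings' theorem \cite{Sta} in the following form. A group homomorphism that is bijective on $H_1$ and onto on $H_2$ induces an isomorphism of pro--$p$ completions if the coefficients are $\F_p$, and of all lower central quotients if they are $\Z$. In particular, for a connected block $V$ the pro--$p$ completion $\widehat G$ of $G=\pi_1(\bV)$ is a free pro--$p$ group.

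The kernel of $\pi_1(M_j)\to\Z$ dies in every finite $p$--group, so $\widehat G$ is also the completion of $\pi_1(V)$. A \emph{$p$--cover} $V'$ of $V$ is the cover given by an open subgroup $H\subset\widehat G$. It is a tower of regular covers of degree $p$, the space $\overline{V'}$ covers $\bV$, and $A(V')$ embeds in $H^{ab}=H_1(\overline{V'};\Z_p)$.

An \emph{elevation} of a loop $w$ is a component of its preimage. Elevations correspond to double cosets $Hg\langle w\rangle$. The homology class of such an elevation is that of $gw^dg^{-1}\in H$, where $d$ is its degree. The boundary components of $V'$ correspond to the elevations of the meridians of $V$.

\begin{lemma}\label{lem:cover}
Let $V'$ be a $p$--cover of a connected block $V$. Then $V'$ is a block, and $H_1(\overline{V'};\Z)$ has no $p$--torsion. If $Y\to\bV$ is a map from a wedge of circles that is an isomorphism on $H_1(\,\cdot\,;\F_p)$, then so is its lift $Y'\to\overline{V'}$. In particular, the elevations of loops that are independent in $H_1(V;\F_p)$ are independent, both in $H_1(V';\F_p)$ and in $A(V')$.
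\end{lemma}

\begin{proof}
The module $\F_p[H\backslash\widehat G]$ is an iterated extension of trivial modules. Hence the vanishing of $H_2(\bV;\F_p)$, and of $H_i(\bV,Y;\F_p)$ for $i\le2$, passes to the cover. There is no $p$--torsion by universal coefficients. Finally, the elevations of the circles of $Y$ are cycles in the graph $Y'$ with no edge in common.
\end{proof}

We shall often argue by \emph{specialization}. Let $C_*$ be a finite free complex over a commutative domain $S$, and let $S\to k$ be a homomorphism to a field. If $H_i(C_*\otimes k)=0$, then the $i$--th homology of $C_*$ over the fraction field of $S$ vanishes too, because ranks of matrices can only drop in $k$.

For a prime $\ell$, let $k_\ell\subset\C$ be the field generated by the roots of unity of $\ell$--power order. For a field $k$ and a free abelian group $A$, let $k(A)$ be the fraction field of $k[A]$.

\begin{lemma}\label{lem:generic}
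Let $V'$ be a $p$--cover of a connected integral block, and suppose that all boundary components of $V'$ have non-zero class in $A=A(V')$. Let $\ell$ be any prime and $\xi$ a character of $H_1(V')$ of $\ell$--power order. With coefficients twisted by $\xi$ and by the projection to $A$, we have
\[
H_2(V';k_\ell(A))=0\quad\text{and}\quad H_*(\partial V';k_\ell(A))=0.
\]
\end{lemma}

\begin{proof}
We first show that $H_2(\overline{V'};\F_\ell(A))=0$ for every $p$--cover, with no assumption on the boundary. For the trivial cover this follows by specialization from $H_2(\bV;\F_\ell)=0$.

Suppose that it holds for $V''$, and that $V'\to V''$ is regular of degree $p$. By Lemma~\ref{lem:cover}, this cover is defined by a subgroup $A^\circ$ of index $p$ in $A(V'')$. The $A(V'')$--cover of $\overline{V''}$ is then an $A^\circ$--cover of $\overline{V'}$. Its second $\F_\ell$--homology is torsion over $\F_\ell[A(V'')]$, hence over $\F_\ell[A^\circ]$. Specialization along $A\to A^\circ$ completes the induction.

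By \eqref{eq:acyclic} and the hypothesis, the boundary components and their circles are acyclic over $\F_\ell(A)$. So $H_2(V';\F_\ell(A))=0$ as well. Now specialize along $\Z[\zeta][A]\to\F_\ell(A)$, where $\zeta$ generates the image of $\xi$ and is sent to $1$.
\end{proof}

\section{Casson--Gordon invariants of companions}\label{sec:CG}

Let $N$ be a knot and $q$ a power of a prime $p$. Let $T$ be the first homology of the $q$--fold branched cover of $N$. It is a finite group of order prime to $p$, with a non-singular linking form $\lambda$. A \emph{metabolizer} of such a form is a submodule equal to its own orthogonal complement. The $q$--fold cyclic cover $M_N^q$ of $M_N$ has first homology $\Z\oplus T$, where $\Z$ is generated by the lifted meridian.

A character $\chi\colon T\to\Q/\Z\subset U(1)$ of $\ell$--power order gives two invariants. One is the Casson--Gordon invariant $\tau(N,\chi)\in W(\C(t))\otimes\Q$, where $W$ denotes the Hermitian Witt group \cite{CG}. The other is the order $\Delta_{N,\chi}$ of the module $H_1(M_N^q;k_\ell[t^{\pm1}])$, twisted by $\chi$ and by the projection to $\Z$ \cite{KL}. A polynomial is a \emph{norm} if it is a unit times $f\bar f$.

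We say that $N$ \emph{passes the Casson--Gordon test at $q$} if $T$ has a metabolizer, invariant under deck transformations, such that $\tau(N,\chi)=0$ and $\Delta_{N,\chi}$ is a norm for all $\chi$ of prime power order that vanish on it. Slice knots pass the test \cite{CG,KL}.

Under connected sum, $\tau$ is additive \cite{Lit}, and $\Delta$ is multiplicative up to the norm $(t-1)^2$ by Mayer--Vietoris. So a sum of knots that pass the test also passes it.

\begin{thm}\label{thm:main}
Let $P$ be primitive, and suppose that $P(K)$ and $P(J)$ are concordant. Then:
\begin{itemize}
\item[(i)] $K\#-J$ is algebraically slice;
\item[(ii)] $K\#-J$ passes the Casson--Gordon test at every prime power.
\end{itemize}
\end{thm}

\begin{cor}
Suppose that $P(U)$ is a trivial link and that the axis is not a proper power in its group. If $P(K)$ is slice, then $K$ is algebraically slice and passes the Casson--Gordon test at every prime power.
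\end{cor}

Adding a split unknot to $P$, we may assume that it has at least two components. Let $V$ be the integral block of Lemma~\ref{lem:construct}, with boundary $M_K\sqcup-M_J$. Put $G=\pi_1(\bV)$, and let $w=\iota_0(\eta)$ and $w'=\iota_1(\eta)$ be the two meridians. By Stallings' theorem, $\iota_0$ and $\iota_1$ induce isomorphisms of all pro--$\ell$ completions. So neither $w$ nor $w'$ is an $\ell$--th power in the pro--$\ell$ completion of $G$, for any prime $\ell$.

Fix a prime $p$, and let $\widehat G$ be the pro--$p$ completion. There are two cases, and in each we single out a knot $N$.
\begin{itemize}
\item[] \emph{Case 1:} $w$ and $w'$ are conjugate in $\widehat G$. Set $N=K\#-J$.
\item[] \emph{Case 2:} they are not. Set $N=K$.
\end{itemize}
We shall prove that $N$ is algebraically slice and passes the test at all powers of $p$. In Case 2 the same then holds for $-J$ by symmetry, and hence for $K\#-J$. So this proves the theorem.

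The first step is to find a cover in which $N$ is homologically separated from the rest of the boundary. We need two facts about a finitely generated free pro--$p$ group. Its closed subgroups are free pro--$p$, and each finitely generated closed subgroup is a free factor of an open subgroup (Lubotzky \cite{Lub}; see also \cite{RZ}).

\begin{lemma}\label{lem:indivisible}
For every prime $\ell$, there is a $p$--cover $V'$ of $V$ whose group contains $w$ and such that $w$ is not divisible by $\ell$ in $A(V')$.
\end{lemma}

\begin{proof}
By Lubotzky's theorem for the prime $\ell$, there is an $\ell$--cover whose group $E\subset G$ contains $w$, with $w\neq0$ in $H_1(E;\F_\ell)$. We transport this information to a $p$--cover through a nilpotent quotient $\Gamma=G/\gamma_kG$. This quotient is free nilpotent by Stallings' theorem.

For large $k$ we have $\gamma_kG\subset E$, and $w$ is not a proper power in $\Gamma$. Indeed, $w$ is non-trivial in some such quotient, so it is an $r$--th power there for only finitely many primes $r$. Each of these is excluded in a deeper quotient by our hypothesis on $w$. It follows that $\langle w\rangle$ is closed in the pro--$p$ topology of $\Gamma$. For if $w^a\in\Gamma$ with $a\in\Z_p$, then Mal'cev coordinates show that $a$ is rational, and so $a$ is an integer.

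The augmentation ideal $I$ of the Noetherian domain $\Z\Gamma$ has a centralizing sequence of generators, so it has the Artin--Rees property. Therefore $1+I$ is an Ore set, and in the localization $\Lambda$ the ideal $I\Lambda$ lies in the Jacobson radical \cite[Section 4.2]{MR}.

Let $x_1,\dots,x_m\in G$ be a basis of $H_1(\bV;\Z)$, and let $Y\to\bV$ be the corresponding wedge of circles. The complex $C_*(\bV,Y;\Z)$ has a partial contraction in degrees $\le2$. For any lift $s$ of this contraction to $\Lambda$, the map $\partial s+s\partial$ is invertible in these degrees. Hence $H^i(\bV,Y;\Lambda)=0$ for $i\le2$, and a derivation $G\to\Lambda$ can be prescribed freely on the $x_j$. Clearing denominators on the right, we obtain $\sigma\in1+I$ and maps $D_i\colon G\to\Z\Gamma$ with
\[
D_i(gh)=D_i(g)+gD_i(h),\qquad D_i(x_j)=\delta_{ij}\,\sigma .
\]

If $\gamma_kG\subset H\subset G$, then $D_i$ induces a homomorphism $H\to\Z[H\backslash G]$. For $H=E$, these maps together give an injection
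\[
H_1(E;\F_\ell)\to\F_\ell[E\backslash G]^m .
\]
To see this, use Lemma~\ref{lem:cover} to identify the source with the first homology of the covering graph of $Y$. The map becomes the inclusion of cycles into chains, followed by right multiplication by $\sigma$. This multiplication is invertible because $I$ acts nilpotently.

So some $D_i(w)$ is non-zero in $\F_\ell[E\backslash G]$, and hence in $\F_\ell[\langle w\rangle\backslash\Gamma]$. Choose a $p$--cover whose group $H$ contains $w$ and $\gamma_kG$ and separates the finitely many cosets in the support of $D_i(w)$. The homomorphism $H\to\Z[H\backslash G]$ induced by $D_i$ takes $w$ to an element not divisible by $\ell$.
\end{proof}

\begin{prop}\label{prop:isolate}
There is a $p$--cover $V_1$ of $V$ and a union $M$ of components of $\partial V_1$ with the following properties.
\begin{itemize}
\item[(a)] $M$ projects homeomorphically to $M_K\sqcup-M_J$ in Case 1, and to $M_K$ in Case 2.
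\item[(b)] The components of $M$ have the same class $v$, which is part of a basis of $A(V_1)$.
\item[(c)] The class of every other boundary component is linearly independent of $v$.
\end{itemize}
\end{prop}

\begin{proof}
In this proof all subgroups of $\widehat G$ are closed. Choose an open subgroup $H_0$ with $\langle w\rangle$ as a free factor. Let $\mathcal S$ be the compact set consisting of the elements $gwg^{-1}$ with $g\notin H_0$ and, in Case 2, of all conjugates of $w'$.

\medskip
\noindent{\bf Claim.} For $y\in\mathcal S$, the group $\langle w,y\rangle$ is free pro--$p$ of rank two.

\smallskip
Otherwise it is procyclic. Neither $w$ nor $y$ is a $p$--th power, so $y=w^a$ for a unit $a\in\Z_p$. Now $y$ is the image of $w$ under an automorphism of $\widehat G$ that is trivial on the abelianization: an inner automorphism, possibly composed with $\iota_1\iota_0^{-1}$. Such an automorphism is trivial on each of the torsion-free quotients $\gamma_k/\gamma_{k+1}$, so $a=1$. This is excluded if $y$ is a conjugate of $w'$ in Case 2. If $y=gwg^{-1}$, then $\langle w,g\rangle$ is abelian, hence procyclic, hence equal to $\langle w\rangle$. This contradicts $g\notin H_0$, and the claim follows.

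\medskip
By Lubotzky's theorem, $w$ and $y$ lie in an open subgroup $O$ and are independent in $H_1(O;\F_p)$. For fixed $O$ this is an open condition on $y$, so finitely many such subgroups $O_i$ serve for all of $\mathcal S$.

Let $H$ be any open subgroup of $H_0\cap\bigcap O_i$ that contains $w$. Let $v$ be the class of the elevation of $w$ at the base point. The other elevations $Hg\langle w\rangle$ with $g\in H_0$ are independent of $v$, by Lemma~\ref{lem:cover} applied to the cover given by $H_0$. The remaining elevations of $w$, and in Case 2 all elevations of $w'$, are represented by powers of elements of $\mathcal S$. They are independent of $v$ because this is already so in some $O_i^{ab}$.

In Case 1, write $w=gw'g^{-1}$. Then
\begin{equation}\label{eq:match}
Hx\langle w\rangle\longmapsto Hxg\langle w'\rangle
\end{equation}
is a bijection from the elevations of $w$ to those of $w'$. It preserves degrees and classes, and is compatible with passing to further $p$--covers.

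We now have (a), (c) and the first half of (b), for every such $H$. For one choice of $H$, the non-zero class $v$ is divisible by only finitely many primes $\ell$. Intersecting $H$ with the subgroups given by Lemma~\ref{lem:indivisible} for these primes makes $v$ indivisible.
\end{proof}

Two standard observations will be used repeatedly. First, let $R$ be a principal ideal domain with involution and fraction field $Q$. Suppose that $V'$ has a Hermitian coefficient system over $R$ with $H_2(V';Q)=0$ and $H_*(\partial V';Q)=0$. Then
\begin{equation}\label{eq:metab}
\ker\bigl(H_1(\partial V';R)\to H_1(V';R)\bigr)\ \text{ is a metabolizer of the linking form}
\end{equation}
(compare \cite[Theorem 4.4]{COT}). Indeed, duality identifies $H_2(V',\partial V';R)$ with the $Q/R$--dual of the torsion of $H_1(V';R)$, and the boundary map with the dual of inclusion. So \eqref{eq:metab} is the exactness of the sequence of the pair. The same argument applies to the summand cut out by a self-adjoint idempotent in the group ring of a group of deck transformations.

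Second, let $u,u'$ be independent elements of a free abelian group $A$. Then non-zero Laurent polynomials $f(u)$ and $g(u')$ are coprime in $k[A]$, for any field $k$. Indeed, the Newton polytope of a common factor would be parallel to both $u$ and $u'$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Write $A(V_1)=\langle t\rangle\times A'$ with $t=v$, and let $R=\Q(A')[t^{\pm1}]$. By Lemma~\ref{lem:generic} with $\xi$ trivial and by \eqref{eq:metab}, the linking form on $H_1(\partial V_1;R)$ has a metabolizer.

The summand $H_1(M;R)$ is $\mathcal A\otimes\Q(A')$, where $\mathcal A$ is the rational Alexander module of $N$, and it carries the extension of the Blanchfield form. It is annihilated by a polynomial in $t$. The homology of any other boundary component is annihilated by a polynomial in the class of that component. By Proposition~\ref{prop:isolate}(c), these are coprime to the first polynomial. The metabolizer therefore splits, and $\mathcal A\otimes\Q(A')$ has a $t$--invariant isotropic subspace of half dimension.

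Let $s$ be one of the variables of $A'$, and let $k$ be the field generated by the others. Intersect the subspace with $\mathcal A\otimes k[s]_{(s-1)}$ and set $s=1$. This preserves its dimension and its invariance. It also preserves isotropy, since the involution fixes the point $s=1$. Repeating this for each variable gives a metabolizer of $\mathcal A$. Hence $N$ is algebraically slice \cite{Kea,Lev}.
\end{proof}

For the second part, the separation of polynomials is not enough, because it does not control the part of $\tau$ that is constant in $t$. We shall instead place the same character on almost all of a large number of copies of $M^q_N$.

Fix a power $q$ of $p$ and a prime $\ell\ne p$. Since $A(V_1)$ has rank at least two, Proposition~\ref{prop:isolate} provides epimorphisms $\phi,\psi\colon A(V_1)\to\Z$ such that $\phi(v)=1$, $\psi(v)=0$, and $\psi$ is non-zero on the class of each boundary component outside $M$.

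Let $V_2\to V_1$ be the cover given by $\phi$ mod $q$, and let $M^q\subset\partial V_2$ be the preimage of $M$. The torsion of $H_1(M^q)$, with its linking form, is the group $T$ of the knot $N$. Let $T_\ell$ be its $\ell$--primary part. For each power $r$ of $p$, let $V(r)\to V_2$ be the cover given by $\psi$ mod $r$. This is a $p$--cover of $V$ whose boundary contains $r$ copies of $M^q$.

\begin{lemma}\label{lem:constant}
The group $T_\ell$ has an invariant metabolizer with the following property. For each character $\chi$ of $T_\ell$ that vanishes on it, there is a constant $c$ such that, for every power $r$ of $p$, the group $H_1(V(r))$ has a character $\xi$ of $\ell$--power order satisfying:
\begin{itemize}
\item[(a)] $\xi$ is trivial on the boundary components that do not lie over $M$;
\item[(b)] on the $r$ copies of $M^q$, it kills the meridians and restricts to characters $\chi_1,\dots,\chi_r$ of $T_\ell$, all but at most $c$ of which equal $\chi$.
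\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be the localization of $\Z[s^{\pm1}]$ at the prime ideal $(\ell)$. It is a discrete valuation ring with residue field $\F_\ell(s)$ and fraction field $\Q(s)$. Use $\psi$ to define a coefficient system over $R$ on $V_2$. Let $e\in R[\Z/q]$ be $1$ minus the average of the deck transformations of $V_2\to V_1$.

By \eqref{eq:acyclic}, the boundary components outside $M^q$ are acyclic over $\F_\ell(s)$, and hence over $R$. So $eH_*(\partial V_2;R)$ is $T_\ell\otimes R$, concentrated in degree one. Its linking form is the sesquilinear extension of $\lambda$.

We claim that $eH_2(V_2;\Q(s))=0$. This group is a sum of groups $H_2(V_1;\Q(\zeta)(s))$ with coefficients twisted by $\zeta^\phi s^\psi$, where $\zeta\neq1$ is a $q$--th root of unity. The boundary components of $V_1$ and their circles are acyclic for these coefficients, so we may replace $V_1$ by $\overline{V_1}$. The claim then follows from $H_2(\overline{V_1};\F_p)=0$, by specialization along $\Z[\zeta][s^{\pm1}]\to\F_p$ with $\zeta,s\mapsto1$. By \eqref{eq:metab}, the kernel $\mathcal L$ of
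\[
T_\ell\otimes R\longrightarrow eH_1(V_2;R)
\]
is a metabolizer. It is invariant under $\Z/q$.

Put $\mathcal E=\mathcal L\cap T_\ell[s^{\pm1}]$, and let $L\subset T_\ell$ be the image of $\mathcal E$ under $s\mapsto1$. It is invariant and isotropic. Since $s-1$ is a unit of $R$, the module $T_\ell[s^{\pm1}]/\mathcal E$ has no $(s-1)$--torsion, and so $L\cong\mathcal E/(s-1)\mathcal E$.

For a finitely generated $\Z[s^{\pm1}]$--module $\mathcal M$ killed by a power of $\ell$, we have
\[
\operatorname{length}_\Z\operatorname{coker}(s-1)-\operatorname{length}_\Z\ker(s-1)=\operatorname{length}_R(\mathcal M\otimes R).
\]
Indeed, both sides are additive in exact sequences, and they agree for $\F_\ell[s^{\pm1}]$ and for finite modules. Taking $\mathcal M=\mathcal E$ shows that $L$ has half the length of $T_\ell$. Thus $L$ is a metabolizer.

Let $\chi$ vanish on $L$. Then $\chi=\lambda(x(1),\cdot\,)$ for some $x(s)\in\mathcal E$. Pairing with $x(s)$ gives a homomorphism $T_\ell\otimes R\to\Q(s)/R$ that vanishes on $\mathcal L$. Since $\Q(s)/R$ is injective, it extends over $eH_1(V_2;R)$. Extend it by zero over $(1-e)H_1(V_2;R)$, which contains the meridians of $M^q$. We obtain a class in $H^1(V_2;\Q(s)/R)$. Its restriction to $M^q$ is a Laurent polynomial $\chi(s)$, whose coefficients are characters of $T_\ell$, with $\chi(1)=\chi$.

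Now $\Q(s)/R$ is the localization of $D[s^{\pm1}]$ at $(\ell)$, where $D=\Z[1/\ell]/\Z$. Clearing denominators gives $h\in\Z[s^{\pm1}]\setminus(\ell)$ and a class
\[
\Xi\in H^1(V_2;D[s^{\pm1}])
\]
that restricts to $h(s)\chi(s)$ on $M^q$ and to zero on the rest of the boundary.

Let $\ell^b$ annihilate $T_\ell$. The ring $\Z[s^{\pm1}]/(\ell^b,h)$ is finite. So for each $r$ we can write
\[
m_r(s)h(s)\equiv1+s+\dots+s^{r-1}-g_r(s)\pmod{\ell^b},
\]
where $m_r\in\Z[s^{\pm1}]$ and $g_r$ belongs to a fixed finite set of polynomials. Let $\xi$ be the image of $m_r\Xi$ in
\[
H^1(V_2;D[s]/(s^r-1))=H^1(V(r);D).
\]
Its restrictions to the copies of $M^q$ are the coefficients of $m_rh\chi(s)$ modulo $s^r-1$. Every coefficient of $(1+\dots+s^{r-1})\chi(s)$ modulo $s^r-1$ equals $\chi(1)=\chi$. The number of non-zero coefficients of $g_r\chi(s)$ is bounded independently of $r$. This proves the lemma.
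\end{proof}

Recall the invariant $\rho(Y,\alpha)$ of a closed 3--manifold with a character $\alpha\colon H_1(Y)\to U(1)$. If $(Y,\alpha)$ bounds a 4--manifold, then $\rho(Y,\alpha)$ is, up to a sign convention, its twisted signature minus its ordinary signature \cite{APS}. This also holds for topological 4--manifolds. They become smoothable after connected sum with a simply connected manifold \cite{FQ}, and such a sum does not change the difference.

By the definition of $\tau$, for all but finitely many $\omega\in U(1)$ the signature of $\tau(N,\chi)$ at $\omega$ is
\[
f_\chi(\omega)=\rho(M^q_N,\chi\cdot\omega),
\]
where $\omega$ also denotes the character that kills $T$ and sends the meridian to $\omega$. This is a step function of $\omega$, and $\tau(N,\chi)=0$ if it vanishes almost everywhere. By additivity, we may compute it on $M^q$ instead of $M^q_N$. For trivial $\chi$, it is a combination of Levine--Tristram signatures of $N$, at $q$--th roots of $\omega$ and of $1$. So $f_0=0$ almost everywhere, by part (i).

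\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
We use the sum over $\ell$ of the metabolizers of Lemma~\ref{lem:constant}. Let $\chi$, $c$, $r$ and $\xi$ be as in that lemma, and put $A=A(V(r))$. All boundary classes are non-zero in $A$, because they are non-zero in $A(V_1)$. So Lemma~\ref{lem:generic} applies to $V(r)$.

\medskip
\noindent{\bf Claim.} $\tau(N,\chi)=0$.

\smallskip
Fix $\omega$ outside the finite set of exceptional points of all the signature functions of the components of $M^q$. The homomorphism $\phi/q\colon A\to\Z$ sends the meridians of all the copies of $M^q$ to $1$. Choose a character $\theta\colon A\to U(1)$ very close to $\omega^{\phi/q}$, with algebraically independent values on a basis.

By Lemma~\ref{lem:generic}, the second homology of $V(r)$ vanishes when twisted by $\xi\theta$, and also when twisted by $\theta$. Hence
\[
\rho(\partial V(r),\xi\theta)=\rho(\partial V(r),\theta).
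\]
The components that do not lie over $M$ contribute equally to both sides. What remains is
\[
\sum_{i=1}^r f_{\chi_i}(\omega)=r f_0(\omega)=0 .
\]
There are only finitely many characters of $T_\ell$, and all but $c$ of the $\chi_i$ equal $\chi$. So $r f_\chi(\omega)$ stays bounded as $r\to\infty$. Therefore $f_\chi(\omega)=0$, proving the claim.

\medskip
\noindent{\bf Claim.} $\Delta_{N,\chi}$ is a norm.

\smallskip
Take $r>2c$. The class $v$ is non-zero mod $p$, so by Lemma~\ref{lem:cover} the $r$ lifts of the $K$--component of $M$ have independent classes in $A$. In Case 1, the bijection \eqref{eq:match} pairs each of them with a lift of the $J$--component that has the same class. Since $r>2c$, we can choose a lift, or in Case 1 a pair of lifts, on which $\xi$ restricts to $\chi$.

Let $t$ be the class of the chosen lift. It is indivisible, since $\phi/q$ sends it to $1$. All remaining boundary components have classes independent of $t$. For those not lying over $M$, this follows from Proposition~\ref{prop:isolate}(c).

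Write $A=\langle t\rangle\times A'$ and $R=k_\ell(A')[t^{\pm1}]$, and twist the coefficients by $\xi$. By Lemma~\ref{lem:generic} and \eqref{eq:metab}, the order of $H_1(\partial V(r);R)$ is a norm in $R$. Up to a norm, this order is the product of $\Delta_{N,\chi}(t)$ and of polynomials in the classes of the remaining components. The latter are coprime to every non-zero polynomial in $t$.

Irreducible elements of $k_\ell[t^{\pm1}]$ stay irreducible in $R$. Hence self-conjugate irreducible factors of $\Delta_{N,\chi}$ have even multiplicity, and conjugate factors have equal multiplicities. This proves the claim, and the theorem.
\end{proof}

\begin{rem}
Suppose that $\chi$ has odd prime order $\ell$. The finite subextensions of $k_\ell/\Q(e^{2\pi i/\ell})$ have odd degree, so taking field norms shows that $\Delta_{N,\chi}$ is already a norm over $\Q(e^{2\pi i/\ell})$. This is the form of the test used in the computations of Herald, Kirk and Livingston \cite{HKL}.
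\end{rem}

\section{Rational concordance of Bing doubles}\label{sec:rational}

Everything in this section holds in both the smooth and the topological category. A rational concordance is a $p$--concordance for all but finitely many $p$, and a $p$--concordance is a rational concordance. So the second result of the introduction is a consequence of the following.

\begin{thm}\label{thm:rational}
Let $p$ be an odd prime, let $n\ge1$, and let $K$ and $J$ be reversible knots. Then $B_n(K)$ and $B_n(J)$ are $p$--concordant if and only if $K$ and $J$ are.
\end{thm}

We begin with the covering link calculus of \cite{CLR,CK,VC}. For concordance it needs some extra care, since a lifted concordance may shift the lifts of different components by different amounts. Let $\Lambda(K)$ be the link formed by two untwisted parallel copies of $K$, with a further copy of $K$ tied locally into each. It appears in \cite[Section 3]{CLR} and \cite[Section 4]{RS}.

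\begin{lemma}\label{lem:covering}
For $p$, $K$ and $J$ as above, if $B_n(K)$ and $B_n(J)$ are $p$--concordant, then so are $\Lambda(K)$ and $\Lambda(J)$.
\end{lemma}

\begin{proof}
Let $x\cup y\cup\eta$ be the Borromean rings. In the $p$--fold cover of $S^3$ branched along $x$, the preimage of $y\cup\eta$ is a closed chain $y_1,\eta_1,\dots,y_p,\eta_p$, in which each circle clasps its two neighbors. Zero framings lift to zero framings.

Let $L^+=x\cup y\cup L'$ be obtained from a link $L=L_1\cup L'$ by Bing doubling $L_1$. Its cover branched along $x$ is obtained from the chain by replacing a neighborhood of each $\eta_i$ with a copy of the exterior of $L_1$. Each of these copies contains a copy of $L'$. Recall also that the $p$--fold branched cover along one annulus of a $p$--concordance is again an $\F_p$--homology cobordism (see \cite[Section 2]{CK}).

Let $L(K)$ be obtained from $K$ by a non-empty sequence of doublings of single components. It is Brunnian. Its isotopy class does not change if a component is reversed, because $K$ is reversible and the Borromean rings have a symmetry reversing any two components. Suppose that $L^+(K)$ and $L^+(J)$ are $p$--concordant.

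In the branched cover of $L^+(K)$, choose one lift of each component other than $x$. The resulting link is a connected sum of two sublinks of $L(K)$ along the lift of $y$, together with split sublinks of $L'$. It is $L(K)$ if the chosen lifts of $L'$ all lie in a single copy adjacent to the lift of $y$. Otherwise it is trivial. The same is true for $J$.

The lifted concordance thus shows that $L(K)$ is $p$--concordant either to $L(J)$ or to the trivial link. By symmetry, $L(J)$ is $p$--concordant either to $L(K)$ or to the trivial link. In every case, $L(K)$ and $L(J)$ are $p$--concordant. By induction, so are $B(K)$ and $B(J)$.

Finally take $L=K$. After reversing one of them, two consecutive lifts of $y$ form $\Lambda(K)$. The lifted concordance is equivariant, so it joins them to two consecutive lifts at the other end. These form $\Lambda(J)$ in the same way.
\end{proof}

From now on, homology has coefficients in $\F_p$. A \emph{flow} on a block $V$, possibly disconnected, is a family $(r_j)$ in $\F_p$ with $\sum r_j\mu_j=0$ in $H_1(V)$. For a block, the map $H_2(V)\to H_2(V,\partial V)$ is zero. So the boundary map identifies $H_2(V,\partial V)$ with the space of flows. The zero trace of a knot is a block on which every value is a flow.

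\begin{lemma}\label{lem:glue}
Let $V'$ be obtained from a block $V$ by gluing some pairs of boundary components $M_i$, $M_j$ by orientation-reversing homeomorphisms that take $\mu_i$ to $\epsilon_{ij}\mu_j$ in homology, where $\epsilon_{ij}=\pm1$. Suppose that the only flow with $\epsilon_{ij}r_i+r_j=0$ for all glued pairs is zero. Then $H_2(V')=H_2(V',\partial V')=0$.
\end{lemma}

\begin{proof}
Let $S\subset V'$ be the image of the glued components. By excision, $H_2(V',\partial V'\cup S)$ is the space of flows on $V$. The hypothesis says that its boundary map to $H_1(S)$ is injective. By the exact sequence of the triple, $H_2(V',\partial V')$ is generated by classes in $S$, and $H_2(V')$ is generated by classes in $S\cup\partial V'$. Since $S$ is two-sided, the intersection pairing between these two groups is zero. It is also non-singular, so both groups vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
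If $K$ and $J$ are $p$--concordant, apply the pattern in a neighborhood of the annulus to obtain a $p$--concordance between $B_n(K)$ and $B_n(J)$.

Conversely, Lemma~\ref{lem:covering} gives a $p$--concordance from $\Lambda(K)$ to $\Lambda(J)$. Set $N=K\#-J$. Tie $-J$ locally into both annuli, along arcs running from one end to the other, and use that $J\#-J$ is slice. We obtain a $p$--concordance between two links, both constructed from the 2--component trivial link. For the first, $N$ is tied along a meridian of each component and $K$ along a curve encircling both. For the second, $J$ is tied along that last curve.

By Lemma~\ref{lem:construct}, there is a connected block with boundary components
\[
M_N,\quad M_N,\quad M_K,\quad -M_J,
\]
whose classes are $x$, $y$, $x+y$, $x+y$ for a basis $x,y$ of its first homology.

Let $V$ be the $p$--fold cover of this block given by $x\mapsto0$, $y\mapsto1$. Its boundary consists of $p$ copies of $M_N$, with classes $x_1,\dots,x_p$, and of the connected covers $M_N^p$, $M_K^p$ and $-M_J^p$. Let $\tilde y$ be the class of $M_N^p$. By Lemma~\ref{lem:cover}, $V$ is a block and $x_1,\dots,x_p,\tilde y$ are independent. The classes of the last two components both equal the transfer of $x+y$, which is $x_1+\dots+x_p+\tilde y$. So a flow on $V$ takes one value $a$ on all the copies of $M_N$ and on $M_N^p$. Its values $c$ and $d$ on $M_K^p$ and $-M_J^p$ satisfy
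\[
a+c+d=0.
\]
Write $(a',c',d')$ for a flow on a second copy $-V$, with the opposite orientation.

The zero surgery on a reversible knot has an orientation-preserving self-homeomorphism that reverses the meridian, and this lifts to the cyclic covers. Call it a reversal. Both $K$ and $N$ are reversible. Glue $V$ to $-V$ as follows:
\begin{itemize}
\item along $M_J^p$ by the identity, which imposes $d+d'=0$;
\item along $M_K^p$ by a reversal, which imposes $c=c'$;
\item along $M_N^p$ by the identity, which imposes $a+a'=0$;
\item along one copy of $M_N$ by a reversal, which imposes $a=a'$.
\end{itemize}
Since $p$ is odd, the last two equations give $a=a'=0$. Then $c+d=0$ and $c-d=0$, so the whole flow vanishes. Fill in all remaining boundary components, except for one copy of $M_N$, with zero traces. The flows on these traces are forced to vanish too.

By Lemma~\ref{lem:glue}, we obtain a connected manifold $V'$ with $\partial V'=M_N$ and $H_2(V')=H_2(V',\partial V')=0$. In particular, the meridian is non-zero in $H_1(V')$. Do surgery on interior circles that complete it to a basis of $H_1(V')$. These circles are independent in $H_1(V',\partial V')$, so no second homology is created, and we obtain an $\F_p$--homology circle. Attaching a 2--handle along the meridian gives an $\F_p$--homology ball with boundary $S^3$, in which $N$ bounds the cocore. Hence $K$ and $J$ are $p$--concordant.
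\end{proof}

Reversibility is essential to this argument. If $V$ and $-V$ are glued by identity maps only, then a flow on $V$ and its negative on $-V$ always satisfy the gluing equations. We therefore leave the following open.

\begin{qu}
Does Theorem~\ref{thm:rational} hold for knots that are not reversible? Does it hold for concordance in $S^3\times[0,1]$?
\end{qu}

\end{document}
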